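\documentclass[a4paper,12pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath,geometry,hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{defin}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem*{thA}{Theorem A}
\newtheorem*{thB}{Theorem B}
\newtheorem*{thC}{Theorem C}
\newtheorem*{thD}{Theorem D}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}

\title{\LARGE\textbf{Double Tangencies and Coexisting Attractors}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a real-analytic unfolding of a dissipative homoclinic tangency in which the two eigenvalues of the saddle vary independently. It contains a codimension $3$ lamination of maps with three period doubling Cantor attractors, and another of maps with one such attractor and infinitely many sinks. The leaves are real-analytic, have uniform size and accumulate at the level sets of the eigenvalues. This theorem is due to Palmisano. We give a short proof, under weaker hypotheses, which uses neither linearization nor the earlier construction of Newhouse laminations. It applies to polynomial maps of $\R^2$ of any degree at least two.
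\end{abstract}

\section{Introduction}

Attractors differ in how well they survive a change of parameters. Three kinds appear when a dissipative homoclinic tangency is unfolded:
\begin{itemize}
\item[-] sinks, which survive on open sets of parameters, see \cite{N},
\item[-] strange attractors, which occur on sets of positive measure, see \cite{MV},
\item[-] period doubling Cantor attractors, which survive along hypersurfaces, see \cite{CLM}.
\end{itemize}
One would like to know which of them can be present together in a given finite dimensional family, and along which sets of parameters they stay together. For real-analytic families, Palmisano \cite{P} addressed this with the four theorems below. Her argument combines a detailed study of the derivatives of the return maps with the secondary tangencies and the Newhouse laminations of Benedicks, Martens and Palmisano \cite{BMP}. Here we prove the four theorems without using any result of these two papers.

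We consider a surface map having a saddle with eigenvalues $0<|\lambda\mu|<1<|\mu|$, a quadratic homoclinic tangency and a transversal homoclinic point. In a real-analytic family through this map, the tangency persists along a hypersurface $T=\{a=0\}$, the \emph{tangency locus}. The family is an \emph{unfolding} if the derivative of $(\lambda,\mu)$ along $T$ has rank at least one, and it is \emph{saddle deforming} if the rank is two, see Definition \ref{def:unfolding}. In the second case the level sets of $(\lambda,\mu)$ form the \emph{eigenvalue foliation} of $T$. As in \cite{P}, the parameter space is reduced, once and for all, to a box around the initial parameter. The first theorem describes the return maps.

\begin{thA}
Let $(t,a)$ be the parameters of a two-dimensional unfolding with $|\lambda\mu^2|<1$ and $\partial_t\mu\ne0$. Given $R$, for every large $n$ there is a strip of parameters, across which $\nu$ runs through $(-R,R)$, where a return map is holomorphically conjugate on $\D_R^2$ to
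$$(X,Y)\mapsto(\varphi(X,Y),X),\qquad \varphi=X^2+\nu+O(\mu^{-n}).$$
Moreover
$$\partial_a\varphi=\left(C_1+O(n\mu^{-n})\right)\mu^{2n},\qquad \partial_t\varphi=\left(C_2+O(\mu^{-n})\right)n\mu^{n},$$
where $C_1,C_2$ are real-analytic functions of the parameters, bounded away from zero and infinity uniformly in $n$.
\end{thA}

The next two theorems are the main ones. In each lamination the leaves are real-analytic graphs over one and the same box. In particular they have uniform diameter when their dimension is positive.

\begin{thB}
For $k=1,2$, every unfolding contains a codimension $k$ lamination along whose leaves $k$ period doubling Cantor attractors persist. Its closure contains the tangency locus.
\end{thB}

\begin{thC}
Every saddle deforming unfolding contains two laminations of codimension $3$:
\begin{itemize}
\item[-] $3PD$, along whose leaves three period doubling Cantor attractors persist,
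\item[-] $NHPD$, along whose leaves infinitely many sinks and one period doubling Cantor attractor persist.
\end{itemize}
Every leaf of the eigenvalue foliation is the limit, with all derivatives, of a sequence of leaves of $3PD$ and of a sequence of leaves of $NHPD$.
\end{thC}

One of the three Cantor attractors may be exchanged for a strange attractor.

\begin{thD}
In a saddle deforming unfolding with $d$ parameters, the maps with two period doubling Cantor attractors and a strange attractor form a set of Hausdorff dimension at least $d-2$.
\end{thD}

The unfoldings of \cite{P} are special cases of ours: we do not need $|\lambda\mu^3|<1$, non-resonance, or conditions on the relative position of the homoclinic points. In Section \ref{sec:poly} we verify the hypotheses for the H\'enon family and for the spaces of polynomial maps.

\bigskip

Every step of the proof is a limit of holomorphic maps, so transversality in parameter space follows from Cauchy's estimates. Put
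$$\rho=\frac{\log|\lambda|}{\log|\mu|},\qquad J=\log|\lambda\mu|.$$
There are three steps.
\begin{itemize}
\item[-] A tangency can be traded for a period doubling Cantor attractor (Section \ref{sec:henon}).
\item[-] The return map has a saddle of its own, with its own tangency. For this saddle $\rho$ is close to $2nJ/\log\gamma$, where $\gamma$ is a multiplier of the limiting polynomial (Section \ref{sec:change}).
\item[-] Near a level set of $\rho$, one tangency produces two independent ones (Section \ref{sec:double}). By the second step, the same holds near a level set of $J$.
\end{itemize}
Fixing first $\rho$ and then $J$ fixes both eigenvalues and produces three attractors. For the sinks, we rescale a double tangency to a composition of two quadratic maps. One critical point gives a sink and the other gives a tangency of a new saddle, which we double again. Fixing $\rho$ for the new saddle nearly fixes $\gamma$, and this keeps the whole new leaf inside the region where the sink exists. The step can therefore be repeated forever.

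Several ingredients are known. The boundary value problem near a saddle is Shilnikov's \cite{Sh}, and the normal form and the rescaling follow \cite{GST,GTS,PT}. The invariant $\rho$ goes back to Gavrilov--Shilnikov \cite{GS} and Palis \cite{Pa}, and varying it to create further tangencies is an idea of Gonchenko, Shilnikov and Turaev \cite{GST,GTS}. Berger \cite{Be} obtained compositions of two quadratic maps as renormalizations in H\'enon-like families, as predicted by Milnor. He also constructed two simultaneous renormalizations there, one of which carries a sink. Dujardin \cite{Du} observed that $\rho$ varies along the tangency curves issuing from postcritically finite quadratic maps, and changed saddle in order to make $\rho$ non-constant. What we add is the way of combining these ideas in Proposition \ref{prop:change}, Corollary \ref{cor:J} and Proposition \ref{prop:sinks}. The only deep results we quote are Theorems \ref{theo:CLM} and \ref{theo:MV}. Both are also used in \cite{P}, and the second is needed only for Theorem D.

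\section{Preliminaries}

In this section we set up the language of the proof. All real-analytic objects are extended to complex domains. The word \emph{holomorphic} includes symmetry under complex conjugation and holomorphic dependence on the parameter. Statements about attractors refer to real parameters. By $\log$ of a non-vanishing holomorphic function we mean the branch equal to $\log|\cdot|$ at real parameters. All estimates are uniform on fixed complex neighborhoods.

\subsection{Leaves}

Let $(w,s)\in\C^k\times\C^m$ be coordinates in parameter space. Let $S\subset\C^m$ be a closed polydisc with real center $s_0$, reduced to a point if $m=0$. A \emph{leaf} of codimension $k$ over $S$ is the graph $L=\{w=\phi(s),\ s\in S\}$ of a map $\phi$ holomorphic near $S$. Leaves \emph{converge} if the maps $\phi$ converge uniformly on $S$.

A map $\Phi$ to $\C^k$, holomorphic near $L$, \emph{defines} $L$ if $\Phi=0$ and $\partial_w\Phi$ is invertible along $L$. Then $(\Phi,s)$ are coordinates near $L$, and they give the same notions of leaf and of convergence. Cauchy's estimates and the implicit function theorem give the following.

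\begin{lem}\label{lem:persist}
If $\Phi$ defines $L$ and holomorphic maps $\Phi_n$ converge to $\Phi$ uniformly on a neighborhood of $L$, then for large $n$ the map $\Phi_n$ defines a leaf $L_n$, and $L_n\to L$.
\end{lem}

\subsection{Saddles}

Let $f_\omega$ be a real-analytic family of surface maps, which are local diffeomorphisms near the orbits under consideration. A \emph{saddle}, near a compact set of parameters, is a periodic point $p$ together with a holomorphic chart in which an iterate $F$ of $f_\omega$ fixes $p=0$, with derivative $\operatorname{diag}(\lambda,\mu)$ and $0<|\lambda\mu|<1<|\mu|$. Its invariants are the holomorphic functions $\rho=\log\lambda/\log\mu$ and $J=\log\lambda\mu$.

Recall that the local invariant manifolds of a hyperbolic fixed point of a holomorphic map are holomorphic and depend continuously on the map, whether or not it is invertible, see \cite[\S5]{HPS}.

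\begin{lem}\label{lem:passage}
The chart can be chosen so that $F$ is injective on the closed unit bidisc, the local stable and unstable manifolds are the $x$-axis and the $y$-axis, and the following holds. For all $n$ and $|x|,|y|\le1$ there is a unique orbit $(x_i,y_i)_{0\le i\le n}$ of $F$ in the bidisc with $x_0=x$ and $y_n=y$. It satisfies
$$x_n=\lambda^n\mathcal X_n(x,y),\qquad y_0=\mu^{-n}\mathcal Y_n(x,y),\qquad |\det DF^n(x_0,y_0)|\asymp|\lambda\mu|^n,$$
where $\mathcal X_n=x+O(\mu^{-n})$ and $\mathcal Y_n=y+O(\mu^{-n})$ are holomorphic.
\end{lem}

\begin{proof}
After straightening the invariant manifolds, $F(x,y)=(\lambda xe^{A},\mu ye^{B})$ with $A(0)=B(0)=0$. Put
$$\phi_A(x,y)=\sum_{i\ge0}A\left(F^i(x,0)\right)-\sum_{i\ge1}A\left(F^{-i}(0,y)\right),$$
define $\phi_B$ in the same way, and pass to the coordinates $(xe^{\phi_A},ye^{\phi_B})$. This replaces $A$ by $A+\phi_A\circ F-\phi_A$, which vanishes on both axes, and likewise for $B$. So we may assume $A,B=O(xy)$. After a homothety, $A$ and $B$ are as $C^1$-small as we wish on the unit bidisc. The equations
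$$x_{i+1}=\lambda x_ie^{A(x_i,y_i)},\qquad y_i=\mu^{-1}y_{i+1}e^{-B(x_i,y_i)}$$
are then a fixed point problem for a contraction in the maximum norm, of rate $\theta<1$ independent of $n$. The solution is holomorphic, and $|x_i|\le\theta^i$, $|y_i|\le\theta^{n-i}$. Thus the sums of $|A|$ and $|B|$ along the orbit are bounded, which gives $x_i=O(\lambda^i)$ and $y_i=O(\mu^{i-n})$. These sums are therefore $O\left(|\mu|^{-n}\sum_i|\lambda\mu|^i\right)=O(\mu^{-n})$, as required. The last estimate follows from $\det DF=\lambda\mu\,e^{O(|x|+|y|)}$.
\end{proof}

\subsection{Tangencies}

An \emph{unstable disc} is an iterate of a small disc in the local unstable manifold. A \emph{stable disc} is a local preimage of a small disc in the local stable manifold. Let $\Gamma$ parametrize an unstable disc, let $h=0$ be a regular equation of a stable disc, and put $\psi=h\circ\Gamma$. All these objects are holomorphic.
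\begin{itemize}
\item[-] A \emph{crossing} is a simple zero of $\psi$, that is, a transversal homoclinic point. As usual, the orbit of a homoclinic point is not allowed to contain $p$. This is automatic for injective maps.
\item[-] A \emph{fold} is a non-degenerate critical point of $\psi$. The critical value $a(\omega)$ is its \emph{splitting}. It vanishes when the two discs have a quadratic tangency.
\end{itemize}
Changing $\Gamma$ or $h$, or moving along the orbit, preserves the set $\{a=0\}$ and multiplies $da$ on it by a non-vanishing function. Hence, near a leaf contained in $\{a=0\}$, a fold can be represented in the chart of Lemma \ref{lem:passage} by an iterate $G=(G^1,G^2)$, injective near a point $(0,\eta)$, with
\begin{equation}\label{eq:fold}
G(0,\eta+u)=\left(\xi+bu+O(u^2),\ a+Qu^2+O(u^3)\right),\qquad c=\partial_xG^2(0,\eta).
\end{equation}
Here $|\xi|<1/2$, $0<|\eta|<1/2$ and $Q\ne0$. Also $bc\ne0$, because $-bc$ is the Jacobian of $G$. In the same way a crossing provides an unstable disc $x=U(y)$ and a stable disc $y=V(x)$, with $U,V$ defined near $0$ and $0<|U(0)|,|V(0)|<1/2$.

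\begin{defin}\label{def:unfolding}
Suppose that near $\omega_0$ there is a saddle with a crossing and a fold, whose splitting $a$ vanishes at $\omega_0$. The family is an \emph{unfolding} if $da\wedge d\mu$ or $da\wedge d\lambda$ is non-zero at $\omega_0$. It is \emph{saddle deforming} if $da\wedge d\lambda\wedge d\mu$ is non-zero at $\omega_0$.
\end{defin}

\begin{defin}
A leaf $L$ of codimension $k$ is a \emph{tangency leaf} if near $L$ there is a saddle with a crossing and $k$ folds whose splittings define $L$. We call it \emph{simple} if $k=1$ and \emph{double} if $k=2$. We write $J_L(s)$ for the value of $J$ along $L$.
\end{defin}

\subsection{Attractors of H\'enon-like maps}

A \emph{period doubling Cantor attractor} is the orbit of a Cantor set on which an iterate acts as the $2$-adic adding machine, and which attracts almost every nearby point. A \emph{strange attractor} is the maximal invariant set of a trapping region, when it has a dense orbit along which some tangent vector grows exponentially.

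The first theorem we quote is the description of the stable manifold of renormalization in \cite[\S\S4--5]{CLM}, together with its transversality to the quadratic family \cite{Ly}; see also \cite{GvST}.

\begin{theo}\label{theo:CLM}
There are $R$, a ball around $0$ in the Banach space of bounded holomorphic functions $\epsilon$ on $\D_R^2$, and a real-analytic function $Ch$ on this ball, such that the map
$$(X,Y)\mapsto\left(X^2+Ch(\epsilon)+\epsilon(X,Y),\,X\right)$$
has a period doubling Cantor attractor, which depends continuously on $\epsilon$.
\end{theo}

The second is the theorem of Mora and Viana \cite{MV}, in the form used in \cite{V,DRV}.

\begin{theo}\label{theo:MV}
There are $r$ and $R$ such that every smooth family of embeddings of $[-R,R]^2$ which is sufficiently $C^r$-close to $(X,Y)\mapsto(X^2+\nu,0)$, $|\nu|\le R$, has a strange attractor for a set of values of $\nu$ of positive Lebesgue measure.
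\end{theo}

\section{H\'enon-like return maps}\label{sec:henon}

In this section we rescale the return maps near a tangency leaf and find the period doubling locus. Write $q_\nu(X)=X^2+\nu$ and $\hat q_\nu(X,Y)=(q_\nu(X),X)$.

\begin{prop}\label{prop:rescale}
Let $L$ be a tangency leaf of codimension $k\in\{1,2\}$ over $S$, and let $R>0$. There are a neighborhood $S^+$ of $S$ and, for large $n$, regions $\mathcal H_n$ of parameters with coordinates $(\nu,s)\in\D_R^k\times S^+$, on which the splittings tend uniformly to $0$. For parameters in $\mathcal H_n$ an iterate of $f_\omega$, read in a holomorphic chart, is an injective map $H_n$ on $\D_R^2$ with
$$H_n=\hat q_{\nu_k}\circ\dots\circ\hat q_{\nu_1}+O(\delta_n),\qquad \delta_n=|\mu|^{-n}+|\lambda\mu|^n,\qquad|\det DH_n|\asymp|\lambda\mu|^{kn}.$$
The orbits of the points of the chart pass within $o(1)$ of the saddle. If $k=1$, the second component of $H_n$ can be taken equal to $X$.
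\end{prop}

\begin{proof}
Write the folds $G_l$ as in \eqref{eq:fold}, with indices modulo $k$. Put $\sigma=\mu^{-n}$ and $\kappa_l=(Q_l^2Q_{l+1})^{-1/3}$, so that $Q_l\kappa_l^2=\kappa_{l+1}$. For $(X,Y)$ in a bounded set, let $\Theta_l(X,Y)$ be the initial point of the orbit given by Lemma \ref{lem:passage} for
$$x=\xi_{l-1}+b_{l-1}\kappa_{l-1}\sigma Y,\qquad y=\eta_l+\kappa_l\sigma X.$$
Let $x_l^*=\lambda^n\mathcal X_n(\xi_{l-1},\eta_l)$. Cauchy's estimates for $\mathcal X_n$ and $\mathcal Y_n-y$ give
\begin{align}
\Theta_l(X,Y)&=\Theta_l(0,0)+\left(b_{l-1}\kappa_{l-1}\sigma Y,\ \kappa_l\sigma^2(X+O(\sigma))\right),\label{eq:chart}\\
F^n\circ\Theta_l(X,Y)&=\left(x_l^*+O(\lambda^n\sigma),\ \eta_l+\kappa_l\sigma X\right).\nonumber
\end{align}
In particular $\Theta_l$ is a chart, close to the identity after an affine rescaling. Define $\nu_l$ by
\begin{equation}\label{eq:nu}
G_l^2(x_l^*,\eta_l)-\sigma\mathcal Y_n(\xi_l,\eta_{l+1})=\kappa_{l+1}\sigma^2\nu_l .
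\end{equation}
Since $x_l^*=O(\lambda^n)$, Taylor's formula gives
\begin{align*}
G_l\circ F^n\circ\Theta_l(X,Y)={}&\Theta_{l+1}(0,0)+\left(b_l\kappa_l\sigma X,\ \kappa_{l+1}\sigma^2(X^2+\nu_l)\right)\\
&+\left(O(\lambda^n+\sigma^2),\ O(\lambda^n\sigma+\sigma^3)\right).
\end{align*}
Comparing with \eqref{eq:chart}, we get $\Theta_{l+1}^{-1}\circ G_l\circ F^n\circ\Theta_l=\hat q_{\nu_l}+O(\delta_n)$ for bounded $\nu_l$. Let $H_n$ be the composition of these $k$ injective maps. The estimate of its determinant, and the passage near the saddle, come from Lemma \ref{lem:passage}.

For bounded $\nu$, equation \eqref{eq:nu} has the form $a_l+o(1)=0$ on a fixed neighborhood of $L$. By Lemma \ref{lem:persist}, with $\nu$ as an additional variable, it determines the splittings as holomorphic functions of $(\nu,s)$ which tend to $0$. This gives $\mathcal H_n$.

Finally, if $k=1$, conjugate by $(X,Y)\mapsto(\pi_2H_n(X,Y),Y)$, where $\pi_2$ is the second coordinate. This map is $O(\delta_n)$-close to the identity, and it makes the second component equal to $X$.
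\end{proof}

\begin{proof}[Proof of Theorem A]
Apply Proposition \ref{prop:rescale} to $T$. Now $\delta_n=O(\sigma)$ and $\lambda^n=O(\sigma^2)$. The splitting in \eqref{eq:fold} equals $ea$ for a function $e\neq0$, so \eqref{eq:nu} reads
$$\nu=Q\mu^{2n}\left(ea-\sigma\eta+\sigma^2w_n\right),$$
with $w_n$ holomorphic and uniformly bounded. On $\mathcal H_n$ we have $a=O(\sigma)$, and the bracket is $O(\sigma^2)$. Differentiating,
$$C_1:=\frac{\partial_a\nu}{\mu^{2n}}=Qe+O(n\sigma),\qquad C_2:=\frac{\partial_t\nu}{n\mu^n}=Q\eta\,\frac{\partial_t\mu}{\mu}+O\left(\frac1n\right).$$
Write $\varphi=X^2+\nu+\epsilon_n$. For fixed $t$, the quantity $|\sigma|$ varies by a bounded factor on $\mathcal H_n$, because $a$ is exponentially small. So in the coordinates $(\nu,t)$ Cauchy's estimates give $\partial_\nu\epsilon_n=O(\sigma)$ and $\partial_t\epsilon_n=O(1)$. The chain rule concludes the proof.
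\end{proof}

\begin{rem}\label{rem:new}
Sinks and period doubling Cantor attractors are compact and do not contain the saddle. If finitely many of them vary continuously near the real points of $L$, they stay at a definite distance from it. Hence, for large $n$, an attractor of $H_n$ is different from all of them. For this reason each attractor constructed below is new.
\end{rem}

\begin{prop}\label{prop:PD}
Every simple tangency leaf is a limit of leaves along which a period doubling Cantor attractor persists.
\end{prop}

\begin{proof}
Write $H_n=(X^2+\nu+\epsilon_n,X)$, and extend $Ch$ holomorphically to a complex neighborhood of $0$. The functions $\nu-Ch(\epsilon_n)$ of $(\nu,s)$ converge to $\nu-Ch(0)$. By Lemma \ref{lem:persist} they define leaves in $\mathcal H_n$, and Theorem \ref{theo:CLM} applies along them.
\end{proof}

\begin{cor}\label{cor:trade}
Let $L$ be a double tangency leaf, with splittings $a_1,a_2$.
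\begin{enumerate}
\item[(a)] There are hypersurfaces $D$, with coordinates $(a_2,s)$, along which a period doubling Cantor attractor persists, such that $D\cap\{a_2=0\}$ is arbitrarily close to $L$ and is a simple tangency leaf of the subfamily $D$.
\item[(b)] $L$ is a limit of leaves along which two period doubling Cantor attractors persist.
\end{enumerate}
\end{cor}

\begin{proof}
In the coordinates $(a_1,a_2,s)$, the set $\{a_1=0\}$ is a simple tangency leaf over $\{|a_2|\le\varepsilon\}\times S$. Proposition \ref{prop:PD} gives (a). Applying it again inside $D$ gives (b).
\end{proof}

\section{Change of saddle}\label{sec:change}

In this section we find, among the periodic points of $H_n$, a new saddle with a tangency, and we compute its invariants. We begin with the limiting polynomials. For $\nu\in\R^k$ put $g_\nu=q_{\nu_2}\circ q_{\nu_1}$, where $\nu_2=\nu_1$ if $k=1$.

\begin{lem}\label{lem:1D}
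For each $k\in\{1,2\}$ there is $\nu^*\in\R^k$ such that $g=g_{\nu^*}$ has a fixed point $z\ne0$ of multiplier $\gamma^*>1$ with the following properties. Here $z(\nu)$ and $\gamma(\nu)$ denote the continuations of $z$ and $\gamma^*$.
\begin{enumerate}
\item[(i)] The function $g-z$ has a simple zero at $-z$, $g^2(0)=z$, and $g^3-z$ has a zero of order exactly two at $0$.
\item[(ii)] Both $0$ and $-z$ have real backward orbits which converge to $z$ and meet no further critical point.
\item[(iii)] The function $\Phi(\nu)=g_\nu^3(0)-z(\nu)$ satisfies $d\Phi\ne0$ at $\nu^*$.
\item[(iv)] If $k=2$, then $d\Phi\wedge d\gamma\ne0$ at $\nu^*$, and $g$ has an attracting fixed point.
\end{enumerate}
\end{lem}

\begin{proof}
For $z,w<0$ let $\nu=(w-z^2,z-w^2)$, so that $q_{\nu_1}(z)=w$ and $q_{\nu_2}(w)=z$. The Jacobian of $(z,w)\mapsto\nu$ is $4zw-1=\gamma-1$. Hence, where $\gamma>1$, the positive numbers $A=-z^2/w$ and $B=-w^2/z$ are local coordinates for $\nu$, and $A=B$ corresponds to $\nu_1=\nu_2$. Taking $z$ and $w$ as units of length, we obtain
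$$g=P_B\circ P_A,\qquad P_A(X)=1+A(1-X^2),$$
with fixed point $1$ and multiplier $\gamma=4AB$.

Put $r=-g(0)=AB(2+A)-1$. The pair $(A,r)$ is also a system of coordinates. The equation $P_A(-r)=-1$ reads $A(r^2-1)=2$. It defines a smooth curve $\Sigma$, on which
$$A=\frac2{r^2-1},\qquad\gamma=2(r+1)\left(1-\frac1{r^2}\right),\qquad B=\frac\gamma{4A}.$$
We keep the part $r\ge5/4$. There $A$ has negative derivative and tends to $0$, while $\gamma$ and $B$ have positive derivatives and tend to $\infty$. At $r=5/4$ we have $A=32/9$, $\gamma=81/50$ and $B<1/8$. In particular $\gamma>1$ on $\Sigma$.

Along $\Sigma$ the maps $P_A$ and $P_B$, applied in turn, send
$$0\mapsto1+A\mapsto-r\mapsto-1\mapsto1,$$
and only the first of these points is critical. Also $g(-1)=1$ and $g'(-1)=-\gamma$. This gives (i). It also shows that, near $\Sigma$, the function $\Phi$ is a non-vanishing multiple of $P_A(-r)+1=2-A(r^2-1)$. So $\Phi$ is a regular equation of $\Sigma$, and $d\Phi\wedge d\gamma\neq0$.

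Since $g'(X)=\gamma XP_A(X)$, the map $g$ is an increasing diffeomorphism from $(0,1]$ onto $(-r,1]$. The quartic $g(X)-X$ tends to $-\infty$ at both ends, is positive at $-1$, is negative at $0$, and vanishes at $1$ with positive slope. Its other three roots therefore lie in $(-\infty,-1)$, $(-1,0)$ and $(1,\infty)$. Hence $g(X)<X$ on $(0,1)$, and every point of $(-r,1)$ has a backward orbit in $(0,1)$ converging to $1$. This gives (ii).

It remains to choose a point of $\Sigma$. For $k=1$ take the point where $\Sigma$ crosses the diagonal $A=B$. It exists and the intersection is transversal, which gives (iii). For $k=2$ observe that
$$P_A(P_B(0))=1-\gamma(2+B)/4$$
is positive at $r=5/4$ and tends to $-\infty$. Take the point where it vanishes. There $P_B(0)$ is a superattracting fixed point of $g$.
\end{proof}

\begin{prop}\label{prop:change}
For each $k\in\{1,2\}$ there is a ball $N\subset\C^k$ around $\nu^*$ with the following property. Let $L$ be a tangency leaf of codimension $k$. For large $n$, on a fixed neighborhood of $\overline N\times S$ in $\mathcal H_n$, there is a saddle $p_n$ with a crossing and a fold. The splitting $\Phi_n$ of this fold and the invariants $J_n,\rho_n$ of $p_n$ satisfy, uniformly,
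\begin{equation}\label{eq:limits}
\Phi_n\to\Phi(\nu),\qquad\frac{J_n}{2n}\to J_L(s),\qquad\frac{\rho_n}{2n}\to\frac{J_L(s)}{\log\gamma(\nu)}.
\end{equation}
If $k=2$, then $H_n$ has moreover a sink which persists over $N\times S$.
\end{prop}

\begin{proof}
Take $R$ large. Let $K_n=H_n$ if $k=2$ and $K_n=H_n\circ H_n$ if $k=1$. In both cases
$$K_n\to K=\left(g_\nu(X),q_{\nu_1}(X)\right),\qquad|\det DK_n|\asymp|\lambda\mu|^{2n}.$$
The map $K$ has a hyperbolic fixed point with first coordinate $z(\nu)$ and eigenvalues $\gamma(\nu)$ and $0$. Its local stable manifold has the equation $h=X-z(\nu)=0$. Its local unstable manifold is a graph $\Gamma$ over a disc in the $X$-axis. Thus
$$h\circ K^m\circ\Gamma=g_\nu^m-z(\nu).$$
By (i) and (ii), at $\nu^*$ there are two points in this disc, different from $z$, and two values of $m$, for which this function has respectively a simple zero and a double zero. We can arrange that $K^m\circ\Gamma$ sends these points to the fixed point, and that the critical value issuing from the double zero is $\Phi(\nu)$. Choose $N$ so small that the simple zero and the non-degenerate critical point persist near $\overline N$. If $k=2$, we also require the attracting fixed point to persist. This choice involves only $K$.

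For large $n$ the map $K_n$ has a nearby fixed point $p_n$. Its eigenvectors and local invariant manifolds are holomorphic and converge to those of $K$. Hence the two functions above are limits of the corresponding functions for $K_n$. This gives a crossing, whose orbit avoids $p_n$ because $K_n$ is injective, and a fold with $\Phi_n\to\Phi$. For $k=2$ it also gives the sink.

The eigenvalues of $p_n$ satisfy $\mu_n\to\gamma$ and $|\lambda_n\mu_n|\asymp|\lambda\mu|^{2n}$. So the real part of $J_n/2n-J$ tends uniformly to $0$. This holomorphic function is real at real parameters, hence it tends to $0$ on a slightly smaller domain. Since $J\to J_L(s)$ on $\mathcal H_n$ and $\rho_n=J_n/\log\mu_n-1$, we obtain \eqref{eq:limits}.
\end{proof}

For $k=2$ we shrink $N$ so that $(\Phi,\log\gamma)$ are coordinates on it. We then fix an absolute constant $0<\varepsilon_0<1$ such that $N$ contains all the points
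\begin{equation}\label{eq:window}
\Phi=0,\qquad\log\gamma=\theta\log\gamma^*,\qquad\theta\in\C,\quad|\theta-1|\le\varepsilon_0.
\end{equation}

\begin{defin}
A double tangency leaf $L$ is \emph{flat} if $|J_L(s)/J_L(s_0)-1|<\varepsilon_0$ for all $s\in S$.
\end{defin}

\section{Creation of double tangencies}\label{sec:double}

In this section we obtain two independent tangencies from one. Throughout, $L$ is a leaf near which there is a saddle with a crossing and a fold, and the splitting $a$ of the fold vanishes on $L$.

\begin{prop}\label{prop:double}
If $L$ is defined by $(a,\rho-\rho_0)$, with $\rho_0\in\R$, then $L$ is a limit of double tangency leaves of the same saddle.
\end{prop}

The proof relies on the following description of the secondary folds. We agree that $\lambda^\infty=\mu^{-\infty}=0$.

\begin{lem}\label{lem:secondary}
On a neighborhood of $L$ there are non-vanishing holomorphic functions $\alpha,\beta$ and, for all large $i,j\in\N\cup\{\infty\}$, folds with splittings
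$$a_{ij}=a+\beta\lambda^i-\alpha\mu^{-j}+o\left(|\lambda|^i+|\mu|^{-j}\right).$$
\end{lem}

\begin{proof}
Let $U,V$ be the discs given by the crossing. For large $i$ and $|y|<1$, the equation $x=U(\mu^{-i}\mathcal Y_i(x,y))$ has, by contraction, a solution $x=U(0)+o(1)$. By Lemma \ref{lem:passage}, the image of the first disc under $F^i$ thus contains a graph
$$x=U_i(y)=\lambda^i(U(0)+o(1)).$$
Symmetrically, the preimage of the second disc under $F^j$ contains a graph
$$y=V_j(x)=\mu^{-j}(V(0)+o(1)).$$
Put $U_\infty=V_\infty=0$ and $e=|\lambda|^i+|\mu|^{-j}$. Near $\eta$, the function
$$\psi_{ij}(y)=G^2(U_i(y),y)-V_j\left(G^1(U_i(y),y)\right)$$
differs from $G^2(0,y)$ by $O(e)$. So it has a non-degenerate critical point at distance $O(e)$ from $\eta$, which is a fold. The critical value is
$$\psi_{ij}(\eta)+O(e^2)=a+cU(0)\lambda^i-V(0)\mu^{-j}+o(e).\qedhere$$
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:double}]
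Since $\rho_0<0$, we can let even integers $i,j$ tend to infinity with $j/i\to-\rho_0$. Put
$$\hat a=\mu^ja,\qquad\zeta=i\rho+j,\qquad\text{so that}\quad\lambda^i\mu^j=e^{\zeta\log\mu}.$$
Let $(\hat a,\zeta)$ range over a fixed large bidisc. By Lemma \ref{lem:persist}, the equations $a=\hat a\mu^{-j}$ and $\rho=(\zeta-j)/i$ can be solved for $(a,\rho)$. So $(\hat a,\zeta,s)$ are coordinates on regions where $(a,\rho)\to(0,\rho_0)$. In these coordinates Lemma \ref{lem:secondary} gives
\begin{align*}
\mu^j\,(a_{\infty\infty},\,a_{ij})&\to\left(\hat a,\ \hat a+\beta e^{\zeta\log\mu}-\alpha\right),\\
\mu^j\,(a_{\infty j},\,a_{i\infty})&\to\left(\hat a-\alpha,\ \hat a+\beta e^{\zeta\log\mu}\right),
\end{align*}
where on the right $\alpha,\beta,\mu$ are evaluated on $L$. Use the first pair if $\alpha/\beta$ is positive at real parameters, and the second pair otherwise. The limit of the chosen pair defines the leaf
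$$\zeta=\frac{\log(\alpha/\beta)}{\log\mu},\qquad\hat a=0\ \text{ or }\ \hat a=\alpha\ \text{ respectively}.$$
By Lemma \ref{lem:persist}, the chosen pair of splittings defines a leaf, and these leaves converge to $L$.
\end{proof}

\begin{cor}\label{cor:J}
If $L$ is defined by $(a,J-J_0)$, with $J_0\in\R$, then $L$ is a limit of flat double tangency leaves.
\end{cor}

\begin{proof}
Put $t=J-J_0$. Apply Proposition \ref{prop:change} to the simple tangency leaf $\{a=0\}$ over $\{|t|\le\varepsilon\}\times S$. In the coordinates $(\nu,t,s)$,
$$\left(\Phi_n,\ \frac{\rho_n}{2n}-\frac{J_0}{\log\gamma^*}\right)\to\left(\Phi(\nu),\ \frac{J_0+t}{\log\gamma(\nu)}-\frac{J_0}{\log\gamma^*}\right).$$
The limit defines the leaf $\{\nu=\nu^*,\,t=0\}$. By Lemma \ref{lem:persist} the left hand side defines leaves $L_n$, and $L_n\to L$. Along $L_n$ we have $J_n/2n\to J_0$, so the inequality defining flatness holds for large $n$. Now apply Proposition \ref{prop:double} to $L_n$ and $p_n$.
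\end{proof}

\section{Laminations of coexisting attractors}

We now assemble the previous results. We first show that a flat double tangency reproduces itself while creating a sink. We then approximate the level sets of the invariants by leaves with several attractors, and finally select the laminations.

\subsection{Infinitely many sinks}

\begin{prop}\label{prop:sinks}
Every flat double tangency leaf $L$ is a limit of leaves along which infinitely many sinks persist.
\end{prop}

\begin{proof}
Apply Proposition \ref{prop:change} with $k=2$. Then
$$\left(\Phi_n,\ \frac{\rho_n}{2n}-\frac{J_L(s_0)}{\log\gamma^*}\right)\to\left(\Phi(\nu),\ \frac{J_L(s)}{\log\gamma(\nu)}-\frac{J_L(s_0)}{\log\gamma^*}\right).$$
The limit defines the leaf
$$\Phi=0,\qquad\log\gamma=\frac{J_L(s)}{J_L(s_0)}\log\gamma^*.$$
By flatness and \eqref{eq:window}, this leaf lies in $N\times S$, where the sink exists. Lemma \ref{lem:persist} and Proposition \ref{prop:double} give a double tangency leaf $L'\subset N\times S$ of the saddle $p_n$. For large $n$ the leaf $L'$ is arbitrarily close to $L$, because it lies in $\mathcal H_n$. It is flat, because $J_n/2n\to J_L$. By Remark \ref{rem:new}, the sink is different from any finitely many sinks which persisted near $L$.

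Repeat this step. We obtain flat double tangency leaves $\{w=\phi_j(s)\}$ and radii $r_j\to0$ such that the tubes
$$\{|w-\phi_j(s)|\le r_j,\ s\in S\}$$
are nested and $j$ sinks persist on the $j$-th tube. The first tube can be taken arbitrarily close to $L$. The maps $\phi_j$ converge uniformly, so their limit is holomorphic in the interior of $S$, and its graph lies in every tube. To obtain a limit holomorphic near $S$, start from a slightly larger polydisc.
\end{proof}

\subsection{Approximation of level sets}

\begin{theo}\label{theo:main}
Let $E$ be a leaf near which there is a saddle with a crossing and a fold of splitting $a$. Let $\rho_0,J_0\in\R$.
\begin{enumerate}
\item If $a$ defines $E$, then $E$ is a limit of leaves with a persistent period doubling Cantor attractor.
\item If $(a,\rho-\rho_0)$ or $(a,J-J_0)$ defines $E$, then $E$ is a limit of leaves with two such attractors.
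\item If $(a,\rho-\rho_0,J-J_0)$ defines $E$, then $E$ is a limit of leaves with three such attractors. It is also a limit of leaves with one such attractor and infinitely many persistent sinks.
\end{enumerate}
In each case the approximating leaves can be chosen disjoint from $\{a=0\}$.
\end{theo}

\begin{proof}
The first statement is Proposition \ref{prop:PD}. The second follows from Proposition \ref{prop:double} or Corollary \ref{cor:J}, together with Corollary \ref{cor:trade}(b).

For the third, put $t=J-J_0$. The set $\{a=0,\ \rho=\rho_0\}$ is a leaf over $\{|t|\le\varepsilon\}\times S$. By Proposition \ref{prop:double} it is approximated by a double tangency leaf of the same saddle. Corollary \ref{cor:trade}(a) then gives a hypersurface $D$, with coordinates $(a_2,t,s)$, along which a first Cantor attractor persists. In the subfamily $D$, the pair $(a_2,J-J_0)$ defines a leaf as close to $E$ as we wish. By Corollary \ref{cor:J}, this leaf is a limit of flat double tangency leaves of $D$. To these we apply, inside $D$, either Corollary \ref{cor:trade}(b) or Proposition \ref{prop:sinks}.

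For the last assertion, replace $a$ by $a_{\infty j}$ in the equations of $E$. By Lemmas \ref{lem:secondary} and \ref{lem:persist}, the new equations define leaves which converge to $E$ and satisfy the same hypothesis. They miss $\{a=0\}$, because there $a_{\infty j}=-\mu^{-j}(\alpha+o(1))\neq0$. So it suffices to approximate these leaves.
\end{proof}

\subsection{Proofs of the coexistence theorems}

\begin{proof}[Proof of Theorems B and C]
The pairs $(\rho,J)$ and $(\lambda,\mu)$ are related by a local change of coordinates, since $\log\mu=J/(1+\rho)$ and $\log\lambda=\rho J/(1+\rho)$. By Definition \ref{def:unfolding} we can therefore choose coordinates $(a,u,s)$ on a small polydisc around $\omega_0$ as follows:
\begin{itemize}
\item[-] for Theorem B with $k=1$, there is no variable $u$,
\item[-] for Theorem B with $k=2$, $u$ is one of the functions $\rho$ and $J$,
\item[-] for Theorem C, $u=(\rho,J)$.
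\end{itemize}
The leaves $E_v=\{a=0,\ u=v\}$, with $v$ real, lie over a common polydisc $S$ and their real points fill $T$. In the last case they are the leaves of the eigenvalue foliation. Theorem \ref{theo:main} applies to each of them.

Take a sequence $v_i$ which accumulates at every value $v$. Choose inductively a leaf $L_i$ carrying the required attractors, at distance less than $1/i$ from $E_{v_i}$, such that
$$0<\min_{L_i}|a|\le\max_{L_i}|a|<\tfrac12\min_{L_{i-1}}|a|.$$
These leaves are disjoint, and each is open in their union. Their real points thus form a lamination, homeomorphic to $\N\times(S\cap\R^m)$, whose leaves are real-analytic graphs over the same box. Every $E_v$ is the limit of a subsequence, so the closure of the lamination contains $T$. The convergence is uniform on the complex polydisc $S$. After shrinking $S$ slightly, it holds with all derivatives.
\end{proof}

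\begin{proof}[Proof of Theorem D]
In the proof of Theorem \ref{theo:main}(3), apply Corollary \ref{cor:trade}(a) to a double tangency leaf of $D$. This gives a subfamily of dimension $d-2$ with two persistent Cantor attractors and a simple tangency leaf. Use the coordinates $(\nu,s)$ of Proposition \ref{prop:rescale} in this subfamily. After multiplying $Y$ by a small constant, Theorem \ref{theo:MV} applies to $H_n$ for large $n$ and every real $s$. By Fubini's theorem, the parameters with a strange attractor do not form a null set in the subfamily. Their Hausdorff dimension is therefore $d-2$.
\end{proof}

\begin{rem}
The same steps give some variants.
\begin{itemize}
\item[-] Stopping the induction of Proposition \ref{prop:sinks} before applying Corollary \ref{cor:trade} adds any finite number of sinks to the Cantor attractors in Theorems B, C and D. In Theorem B one takes $S$ so small that the leaves given by Proposition \ref{prop:double} are flat.
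\item[-] Running the induction to the end in an arbitrary unfolding gives, for real-analytic surface maps, codimension $2$ laminations with infinitely many sinks as in \cite{BMP}.
\item[-] By Lemma \ref{lem:secondary}, a flat double tangency leaf is a limit of such leaves disjoint from it. Branching at each step of the induction replaces each leaf of $NHPD$ by a Cantor set of leaves.
\end{itemize}
\end{rem}

\section{Polynomial families}\label{sec:poly}

In this section we check the hypotheses for the H\'enon maps $(X,Y)\mapsto(X^2+\nu-bY,X)$ and for the space $\mathrm{Poly}_d(\R^2)$ of polynomial maps of degree at most $d$.

\begin{theo}
There is a H\'enon diffeomorphism at which the H\'enon family is an unfolding and $\mathrm{Poly}_d(\R^2)$ is a saddle deforming unfolding for every $d\ge2$. In particular Theorem B applies to the H\'enon family, and Theorems B, C and D apply to $\mathrm{Poly}_d(\R^2)$.
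\end{theo}

\begin{proof}
Let $q=q_{\nu^*}$ be the map of Lemma \ref{lem:1D} for $k=1$. It fixes $z<0$, and its critical orbit is
$$c_0=0,\qquad c_1=(1+A)z,\qquad c_2=-rz,\qquad c_3=-z,\qquad c_4=z.$$
The positive preimage $c_{-1}$ of $0$ satisfies $c_3<c_{-1}<c_2$. So $c_{-1}/z\in(-r,1)$, and by the proof of that lemma $c_{-1}$ has a non-critical backward orbit converging to $z$. As in Proposition \ref{prop:change}, every polynomial map near $\hat q=\hat q_{\nu^*}$ has a fixed point near $p=(z,z)$, with a crossing and with a fold following the points $(c_j,c_{j-1})$, $0\le j\le5$. The eigenvalues $\lambda,\mu$ and the splitting $a$ are analytic in the map.

We claim that $da$, $d\lambda$, $d\mu$ are independent at $\hat q$. We differentiate along $\hat q+\tau(e,0)$ for three polynomials $e(X,Y)$ of degree at most two. Let $\Pi=\{X=q(Y)\}$ be the image of $\hat q$.

First take $e=X-q(Y)$. The map is unchanged on the invariant parabola $\Pi$, which contains the unstable manifold. So $\mu=2z$ and $a=0$ persist, while the Jacobian gives $\lambda=\tau$.

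Next take $e=1$. Then $\dot\lambda=0$ and $\dot\mu\ne0$.

Finally, the monomials $1,Y,Y^2,XY,X^2$ restrict on $\Pi$ to polynomials in $Y$ of degrees $0,\dots,4$. So we can choose $e$ equal on $\Pi$ to
$$E(Y)=(Y-z)^2(Y-c_{-1})(Y-c_3).$$
Adding a multiple of $X-q(Y)$, we may assume that $e$ and $de$ vanish at $p$. Then $p$ stays fixed and $\dot\lambda=\dot\mu=0$. The first coordinates along the orbit of the fold vary according to
$$\dot X_{j+1}=2c_j\dot X_j+E(c_{j-1}),$$
and $\dot a=\dot X_5$. Since $c_0=0$ and $E(c_{-1})=0$, we have $\dot X_1=0$. The numbers $E(c_0)$, $E(c_1)$, $E(c_2)$, $c_2$, $c_3$ are positive, so $\dot X_4>0$. As $E(c_3)=0$, we get $\dot a=2z\dot X_4\ne0$. This proves the claim.

By Lemma \ref{lem:1D}(iii), $\partial_\nu a\ne0$ at $\hat q$. So in the H\'enon family $\{a=0\}$ is a curve through $\hat q$, parametrized by $b=\lambda\mu$. Any point of this curve with $b\ne0$ small has the stated properties.
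\end{proof}

\begin{thebibliography}{GvST}

\bibitem[BMP]{BMP} M. Benedicks, M. Martens, L. Palmisano, \emph{Newhouse laminations}, arXiv:1811.00617.

\bibitem[Be]{Be} P. Berger, \emph{Zoology in the H\'enon family: twin babies and Milnor's swallows}, arXiv:1801.05628.

\bibitem[CLM]{CLM} A. de Carvalho, M. Lyubich, M. Martens, \emph{Renormalization in the H\'enon family, I: universality but non-rigidity}, J. Stat. Phys. 121 (2005), 611--669.

\bibitem[DRV]{DRV} L. J. D\'{\i}az, J. Rocha, M. Viana, \emph{Strange attractors in saddle-node cycles: prevalence and globality}, Invent. Math. 125 (1996), 37--74.

\bibitem[Du]{Du} R. Dujardin, \emph{Degenerate homoclinic bifurcations in complex dimension 2}, arXiv:2306.08160.

\bibitem[GvST]{GvST} J.-M. Gambaudo, S. van Strien, C. Tresser, \emph{H\'enon-like maps with strange attractors: there exist $C^\infty$ Kupka--Smale diffeomorphisms on $S^2$ with neither sinks nor sources}, Nonlinearity 2 (1989), 287--304.

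\bibitem[GS]{GS} N. K. Gavrilov, L. P. Shilnikov, \emph{On three-dimensional dynamical systems close to systems with a structurally unstable homoclinic curve, I, II}, Math. USSR Sb. 17 (1972) and 19 (1973).

\bibitem[GST]{GST} S. V. Gonchenko, L. P. Shilnikov, D. V. Turaev, \emph{On models with non-rough Poincar\'e homoclinic curves}, Physica D 62 (1993), 1--14.

\bibitem[GTS]{GTS} S. V. Gonchenko, D. V. Turaev, L. P. Shilnikov, \emph{Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps}, Nonlinearity 20 (2007), 241--275.

\bibitem[HPS]{HPS} M. Hirsch, C. Pugh, M. Shub, \emph{Invariant manifolds}, Lecture Notes in Math. 583, Springer, 1977.

\bibitem[Ly]{Ly} M. Lyubich, \emph{Feigenbaum--Coullet--Tresser universality and Milnor's hairiness conjecture}, Ann. of Math. 149 (1999), 319--420.

\bibitem[MV]{MV} L. Mora, M. Viana, \emph{Abundance of strange attractors}, Acta Math. 171 (1993), 1--71.

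\bibitem[N]{N} S. Newhouse, \emph{Diffeomorphisms with infinitely many sinks}, Topology 13 (1974), 9--18.

\bibitem[Pa]{Pa} J. Palis, \emph{A differentiable invariant of topological conjugacies and moduli of stability}, Ast\'erisque 51 (1978), 335--346.

\bibitem[PT]{PT} J. Palis, F. Takens, \emph{Hyperbolicity and sensitive chaotic dynamics at homoclinic bifurcations}, Cambridge University Press, 1993.

\bibitem[P]{P} L. Palmisano, \emph{Coexistence of non-periodic attractors}, arXiv:1903.01446.

\bibitem[Sh]{Sh} L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR Sb. 3 (1967), 353--371.

\bibitem[V]{V} M. Viana, \emph{Strange attractors in higher dimensions}, Bol. Soc. Brasil. Mat. 24 (1993), 13--62.

\end{thebibliography}

\end{document}
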